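\documentclass[aps,prd,nofootinbib,eqsecnum,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Deconfinement with chiral imbalance: the Polyakov-loop potential from heavy-quark QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the dependence of the Polyakov-loop potential on the chiral chemical potential $\mu_5$, which has so far been fitted to lattice data. In QCD with heavy quarks of mass $m$ we obtain it in closed form, to all orders in $\mu_5/m$ and without free parameters. The Polyakov loop and the quark condensate jump at one temperature. This temperature rises with $\mu_5$, has a single maximum at $\mu_5\simeq1.54\,m$, and then falls. No $\mu_5$-independent potential can produce the rise at fixed quark mass. Carried over to the Polyakov--Nambu--Jona-Lasinio model, the derived potential gives the chiral line, in the chiral limit, a curvature with the sign and order of magnitude found on the lattice.
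\end{abstract}

\maketitle

\section{Introduction}

Matter with unequal numbers of right- and left-handed fermions has attracted much attention because of anomalous transport phenomena such as the chiral magnetic effect~\cite{FKW}. In equilibrium the imbalance is described by a chiral chemical potential $\mu_5$. It causes no sign problem in quantum chromodynamics (QCD)~\cite{Yamamoto}, so analytic predictions can be confronted with simulations.

Lattice studies with two and three colors found that the deconfinement and chiral transitions stay together and move to {\it higher} temperature as $\mu_5$ grows~\cite{Lat2,Lat3}. The first model calculations had predicted the opposite~\cite{FRG,CN}. For the chiral transition the rise has been attributed to catalysis of the condensate~\cite{BK}. It has been obtained with Dyson-Schwinger equations~\cite{DSE}, with nonlocal interactions~\cite{RP}, and in the Nambu--Jona-Lasinio model with the medium separation scheme (MSS)~\cite{MSS}, recently extended to rotating matter~\cite{ZNF}.

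Deconfinement has been harder to understand. Azeredo {\it et al.}~\cite{Azeredo} found that in the Polyakov--Nambu--Jona-Lasinio (PNJL) model both pseudocritical temperatures decrease, even with the MSS. They recovered the lattice behavior by adding
\begin{equation}
k_1\frac{\mu_5}{T}+k_2\frac{\mu_5^2}{T^2}+k_3\frac{\mu_5^3}{T^3}
\label{fit}
\end{equation}
to the quadratic coefficient of the Polyakov-loop potential. The constants $k_1=0.08602$, $k_2=-1.39646$ and $k_3=0.3381$ were fitted to the data to be reproduced. This leaves open whether QCD generates such a term, and with which sign and form.

In this work we answer these questions in a regime where the calculation is controlled. For $N_c\geq3$ colors and $N_f$ flavors of mass $m\gg\Lambda_{\rm QCD}$, the potential is that of the pure gauge theory with its transition temperature $T_0$ replaced by
\begin{align}
T_0(\mu_5)&=T_0(0)\exp\left[\frac{N_f}{11N_c}\,w\!\left(\frac{\mu_5}{m}\right)\right],\label{main}\\
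w(x)&=\frac{1+2x^2}{x\sqrt{1+x^2}}\,\arsinh x-1-\frac{x^2}{3}.\label{w}
\end{align}
At fixed $\mu_5/m$, the corrections are of order $\alpha_s(m)$ and $T^2/m^2$, and both vanish as $m/\Lambda_{\rm QCD}\to\infty$.

Our method builds on earlier work. Rischke, Son and Stephanov~\cite{RSS} showed that gapped quarks act on gluons as a dielectric medium, and that a rescaling of time reduces the resulting theory to ordinary gluodynamics. The idea was applied at asymptotically large isospin density in Refs.~\cite{SS,CS}. In those limits the medium only {\it weakens} confinement. Shifting $T_0$ by a renormalization-group argument was proposed for the quark chemical potential in Ref.~\cite{SPW}. The vacuum polarization in an axial background is known at order $\mu_5^2$ from Lorentz-violating electrodynamics~\cite{BCT}. What we add is the electric and magnetic response to all orders in $\mu_5/m$ and its consequences for the phase diagram, neither of which we have found in the literature.

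The paper is arranged as follows. Section~\ref{sec2} sets up the effective theory and computes its two couplings. Section~\ref{sec3} gives the potential, the transition line and the discontinuities across it. Section~\ref{sec4} turns to the PNJL model, and Sec.~\ref{sec5} contains our conclusions. All numbers quoted are evaluations of the formulas displayed.

\section{Effective theory and equations}
\label{sec2}

We add $\mu_5\bar\psi\gamma_0\gamma_5\psi$ to the QCD Lagrangian and hold $x=\mu_5/m$ fixed as $m$ becomes large. In a static chromomagnetic background the quark Hamiltonian is
\begin{equation}
H=\gamma_5(\bm\Sigma\cdot\bm\pi-\mu_5)+\gamma_0m,
\label{H}
\end{equation}
where $\bm\pi$ is the covariant momentum. An eigenvalue $\lambda$ of $\bm\Sigma\cdot\bm\pi$ gives the energies $\pm\sqrt{(\lambda-\mu_5)^2+m^2}$. For free quarks these are $\pm\omega_s$, with
\begin{equation}
\omega_s=\sqrt{(p+s\mu_5)^2+m^2},\qquad s=\pm1.
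\end{equation}
The gap is $m$ for every $\mu_5$. At $T\ll m$ the quarks can therefore be integrated out into a local gluonic action, up to terms of order $e^{-m/T}$.

We use two established results. The first is decoupling: the coefficients of this action have an expansion in $\alpha_s(m)$, and an operator of dimension $d$ is suppressed by $m^{4-d}$~\cite{AC}. At $\mu_5=0$ this has been tested nonperturbatively for two heavy flavors~\cite{ALPHA}. The second is that pure $SU(N_c\geq3)$ gauge theory has a first-order transition between two parity-symmetric phases, at a temperature proportional to its $\Lambda$ parameter~\cite{YM}. The constant of proportionality will cancel.

The $\mu_5$ term preserves rotations, charge conjugation and time reversal, and it is odd under parity. The possible operators are then as follows.

At dimension three there is the Chern-Simons term. A time-independent gauge transformation of nonzero winding shifts it by a constant. The quark determinant is positive and gauge invariant, so the coefficient of this term vanishes (see also Refs.~\cite{CG,BCT}).

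At dimension four, time reversal forbids $\bm E^a\cdot\bm B^a$. This leaves the Euclidean action
\begin{equation}
S=\int d\tau\,d^3r\left[\frac{\bm E^a\cdot\bm E^a}{2g_E^2}+\frac{\bm B^a\cdot\bm B^a}{2g_B^2}\right].
\label{Seff}
\end{equation}

At dimension five, time reversal allows only $\bm E\cdot(\bm D\times\bm E)$ and $\bm B\cdot(\bm D\times\bm B)$, up to total derivatives. Both are parity odd, so they enter the free energy only at second order. Together with the operators of dimension six they give relative corrections $O(T^2/m^2)$.

It remains to find $g_E$ and $g_B$. Gauge invariance allows us to do so with an Abelian background. If one fermion of unit charge contributes $\frac12\chi_EE^2-\frac12\chi_BB^2$ to the Minkowski Lagrangian, then ${\rm tr}\,t^at^b=\delta^{ab}/2$ gives
\begin{equation}
\delta\!\left(1/g_{E,B}^2\right)=\tfrac12N_f\,\chi_{E,B}.
\label{color}
\end{equation}

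\subsection{Regularization}

We use Pauli-Villars fields that carry the same $\mu_5$. Their masses $m_j$ and weights $c_j$ obey $\sum_jc_jm_j^{2k}=0$ for $k=0,1,2$, with $c_0=1$ and $m_0=m$. This preserves gauge invariance and makes all momentum integrals converge. Constants independent of the mass cancel in the sum over $j$, and we write $-\sum_jc_j\ln m_j=\ln(\Lambda_{\rm PV}/m)$.

Three formulas are needed. First, for any function $f$,
\begin{equation}
\sum_s\int\!\frac{d^3p}{(2\pi)^3}f(|p+s\mu_5|)=\int_0^\infty\!\frac{dq}{\pi^2}\,(q^2+\mu_5^2)f(q).
\label{shift}
\end{equation}
This follows by joining the two values of $s$ into one integral over the real line and shifting the variable. Second, for a large upper limit $P$,
\begin{equation}
A\equiv\int_0^Pdp\left(\frac1{\omega_+}+\frac1{\omega_-}\right)=2\ln\frac{2P}{m}+o(1),
\label{A}
\end{equation}
which becomes $2\ln(\Lambda_{\rm PV}/m)$ after the sum over $j$. Third, with $\bar\omega=\sqrt{m^2+\mu_5^2}$,
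\begin{equation}
C\equiv\int_0^\infty\frac{dp}{p}\left(\frac1{\omega_-}-\frac1{\omega_+}\right)=\frac{2}{\bar\omega}\arsinh x.
\label{C}
\end{equation}
To obtain Eq.~\eqref{C}, write $C$ as the principal value of $\int_{-\infty}^\infty dp/(p\,\omega_-)$ and insert $1/\omega=\pi^{-1}\int_{-\infty}^\infty dk/(k^2+\omega^2)$. The $p$ integral is elementary and leaves
\begin{equation}
C=\int_{-\infty}^\infty\frac{\mu_5\,dk}{\sqrt{k^2+m^2}\,(k^2+\bar\omega^2)}
=\int_{-1}^1\frac{\mu_5\,dt}{\bar\omega^2-\mu_5^2t^2},
\end{equation}
where $t=k/\sqrt{k^2+m^2}$. The last integral equals the right side of Eq.~\eqref{C}.

\subsection{Magnetic response}

In a constant field $B>0$ the eigenvalues of $\bm\Sigma\cdot\bm\pi$ are $p_z$ and $\pm\sqrt{p_z^2+2nB}$ with $n\geq1$, each with $B/2\pi$ states per unit area~\cite{FKW}. Define $Q(p^2)=\sum_jc_j(\omega_++\omega_-)_{m\to m_j}$. This is a smooth function of $p^2$ that decays as $p^{-5}$. The energy density of the filled negative levels is
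\begin{equation}
\mathcal E=-\frac{B}{4\pi^2}\int dp_z\Big[\tfrac12Q(p_z^2)+\sum_{n\geq1}Q(p_z^2+2nB)\Big].
\end{equation}
By the Euler-Maclaurin formula the bracket equals
\begin{equation}
\frac1{2B}\int_{p_z^2}^\infty du\,Q(u)-\frac B6Q'(p_z^2)+O(B^3).
\end{equation}
The first term gives $\mathcal E$ at $B=0$. The second gives $\frac12\chi_BB^2$. Leaving the sum over $j$ implicit, we have
\begin{align}
\chi_B&=\frac1{12\pi^2}\int_0^\infty\frac{dp}{p}\left(\frac{p+\mu_5}{\omega_+}+\frac{p-\mu_5}{\omega_-}\right)\nonumber\\
&=\frac{A-\mu_5C}{12\pi^2}=\frac1{6\pi^2}\left[\ln\frac{\Lambda_{\rm PV}}m-h_B(x)\right],
\label{chiB}
\end{align}
where
\begin{equation}
h_B(x)=\frac{x\arsinh x}{\sqrt{1+x^2}}.
\end{equation}
The regulator fields contribute $h_B(\mu_5/m_j)$, which vanishes as $m_j\to\infty$.

\subsection{Electric response}

A static potential of small wave vector $\bm k$ connects the filled states $u_-(\bm p)$ to the empty states $u_+(\bm p+\bm k)$. Since $H(\bm p+\bm k)-H(\bm p)=\bm\alpha\cdot\bm k$, their overlap is $\langle u_+|\bm\alpha\cdot\bm k|u_-\rangle$ divided by the energy difference. Second-order perturbation theory then lowers the energy density by $\frac12\chi_EE^2$, with
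\begin{equation}
\chi_E=2\sum_{s,s'}\int\frac{d^3p}{(2\pi)^3}\frac{|\langle+,s'|\alpha_z|-,s\rangle|^2}{(\omega_s+\omega_{s'})^3}.
\label{pert}
\end{equation}

In the chiral basis $\gamma_5=\tau_3$, $\gamma_0=\tau_1$ and $\bm\alpha=\tau_3\bm\sigma$. On the state with $\bm\sigma\cdot\bm p=-sp$ the Hamiltonian is $\xi_s\tau_3+m\tau_1$, where $\xi_s=-sp-\mu_5$. The energy projectors are $\frac12[1\pm(\xi_s\tau_3+m\tau_1)/\omega_s]$, and they give
\begin{equation}
|\langle+,s'|\alpha_z|-,s\rangle|^2=\frac{|\langle s'|\sigma_z|s\rangle|^2}{2}\left[1+\frac{m^2-\xi_s\xi_{s'}}{\omega_s\omega_{s'}}\right].
\end{equation}
The angular average of $|\langle s'|\sigma_z|s\rangle|^2$ is $1/3$ for $s'=s$ and $2/3$ for $s'=-s$.

Using Eq.~\eqref{shift}, the helicity-conserving part of Eq.~\eqref{pert} is
\begin{equation}
\chi_E^{(1)}=\frac1{12}\sum_s\int\frac{d^3p}{(2\pi)^3}\frac{m^2}{\omega_s^5}=\frac{1+2x^2}{36\pi^2}.
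\end{equation}
For the helicity-flip part, set $\sigma=\omega_++\omega_-$. Because $\xi_+\xi_-=\mu_5^2-p^2$, we have $2(\omega_+\omega_-+m^2-\xi_+\xi_-)=\sigma^2-4\mu_5^2$, and hence
\begin{equation}
\chi_E^{(2)}=\frac1{3\pi^2}\int_0^\infty dp\,\frac{p^2(\sigma^2-4\mu_5^2)}{\omega_+\omega_-\sigma^3}.
\end{equation}
The relations $\omega_+-\omega_-=4p\mu_5/\sigma$ and $\omega_+^2+\omega_-^2=2(p^2+\bar\omega^2)$ imply
\begin{align}
4p^2(\sigma^2-4\mu_5^2)&=\sigma^2(\sigma^2-4\bar\omega^2),\\
\frac1{\omega_+\omega_-\sigma}&=\frac1{4p\mu_5}\left(\frac1{\omega_-}-\frac1{\omega_+}\right).
\end{align}
Therefore $\chi_E^{(2)}=(A-\bar\omega^2C/\mu_5)/12\pi^2$. Adding the two parts and summing over the regulators, we find
\begin{align}
\chi_E&=\frac1{6\pi^2}\left[\ln\frac{\Lambda_{\rm PV}}m+h_E(x)\right],\label{chiE}\\
h_E(x)&=1+\frac{x^2}3-\frac{\sqrt{1+x^2}}{x}\arsinh x.
\end{align}

Equations~\eqref{chiB} and \eqref{chiE} pass three independent checks.

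(i) At $\mu_5=0$ they coincide and give the standard one-loop charge renormalization.

(ii) At small $x$, $h_B=x^2-\frac23x^4+\dots$ and $h_E=\frac2{15}x^4+\dots$. The effect at order $\mu_5^2$ is thus purely magnetic. It agrees in sign and size with Eq.~(23) of Ref.~\cite{BCT}, evaluated for a timelike axial vector at low momentum.

(iii) At large $x$ the quarks form a Fermi surface with gap $m$, and $h_E\to x^2/3$. For $N_f=2$ this is the dielectric constant $1+g^2\mu_5^2/(18\pi^2m^2)$ of Refs.~\cite{RSS,CS}.

\section{Results at zero quark chemical potential}
\label{sec3}

The logarithm in Eqs.~\eqref{chiB} and \eqref{chiE} is absorbed into the QCD coupling $g(\nu)$, which does not depend on $\mu_5$. At a scale $\nu\sim m$, Eq.~\eqref{color} gives
\begin{align}
\frac1{g_E^2}&=\frac1{g^2(\nu)}+\frac{N_f}{12\pi^2}\left[\ln\frac\nu m+h_E\right]+O(g^2),\nonumber\\
\frac1{g_B^2}&=\frac1{g^2(\nu)}+\frac{N_f}{12\pi^2}\left[\ln\frac\nu m-h_B\right]+O(g^2).
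\label{gEB}
\end{align}
A change in the definition of $m$, or the renormalization of the singlet axial current, affects only the $O(g^2)$ terms.

Following Ref.~\cite{RSS}, we set $\tau'=v\tau$ and $A_4'=A_4/v$, where $v=g_E/g_B=1+O(g^2)$ is the gluon velocity. Equation~\eqref{Seff} becomes the ordinary Yang-Mills action at temperature $T/v$, with coupling $\tilde g^2=g_Eg_B$. From Eq.~\eqref{gEB},
\begin{equation}
\frac1{\tilde g^2}=\frac1{g^2(\nu)}+\frac{N_f}{24\pi^2}\left[2\ln\frac\nu m-w(x)\right]+O(g^2),
\label{gtilde}
\end{equation}
where $w=h_B-h_E$ is the function in Eq.~\eqref{w}. The $\Lambda$ parameter of this theory is
\begin{equation}
\tilde\Lambda=\nu\,(\beta_0\tilde g^2)^{-\beta_1/2\beta_0^2}\,e^{-1/(2\beta_0\tilde g^2)}\left[1+O(\tilde g^2)\right],
\label{Lambda}
\end{equation}
with $\beta_0=11N_c/48\pi^2$ and $\beta_1$ the two-loop coefficient. The transition occurs at $T_0(\mu_5)$, which is a pure number times $v\tilde\Lambda$. In the ratio $T_0(\mu_5)/T_0(0)$, both $v$ and the power of $\tilde g^2$ contribute $1+O(g^2)$. The exponential contributes $\exp[N_fw/(48\pi^2\beta_0)]$. This establishes Eq.~\eqref{main}.

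The rescaling also determines the whole potential. It leaves the Polyakov loop $\Phi$ unchanged and multiplies free-energy densities by $v$. If the pure gauge potential is $T^4u(\Phi,\Phi^\dagger,T/T_0)$, then
\begin{equation}
\mathcal U(\Phi,\Phi^\dagger,T,\mu_5)=\frac{T^4}{v^3}\,u\!\left(\Phi,\Phi^\dagger,\frac{T}{T_0(\mu_5)}\right),
\label{U}
\end{equation}
apart from a vacuum term independent of $T$ and $\Phi$. Here $\Phi$ is renormalized by a long-distance condition, as in the pure gauge theory. The transition temperature does not depend on that choice.

To find the shape of the line, let $z=2\arsinh x$. Then
\begin{equation}
w=z\coth z-1-\tfrac16(\cosh z-1),
\label{wz}
\end{equation}
and $dw/dz=W(z)/\sinh^2z$, where
\begin{align}
W&=\sinh z\cosh z-z-\tfrac16\sinh^3z,\nonumber\\
W'&=\tfrac12\sinh^2z\,(4-\cosh z).
\end{align}
The function $W$ starts at zero, increases until $\cosh z=4$, and then decreases to $-\infty$. It therefore has exactly one positive root, $z\simeq2.430$. Hence $w$ has a single maximum and, since $w\to-\infty$, a single positive zero:
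\begin{equation}
w_{\max}\simeq0.68\ \text{ at }x\simeq1.54,\qquad w=0\ \text{ at }x\simeq2.71.
\label{shape}
\end{equation}
Near the origin $w=x^2-\frac45x^4+\dots$, so
\begin{equation}
\frac{T_0(\mu_5)}{T_0(0)}=1+\frac{N_f}{11N_c}\frac{\mu_5^2}{m^2}+O(\mu_5^4).
\label{curv}
\end{equation}
For $N_c=3$ and $N_f=2$ the largest increase is $4.2\%$.

The two branches of the line have different origins. A small imbalance increases the chromomagnetic coupling and strengthens confinement. A large one builds a polarizable Fermi surface, which screens chromoelectric fields. Equation~\eqref{main} requires $\alpha_sx^2\ll1$. Beyond that range the product $g_Eg_B$ must be kept unexpanded, and the line joins the exponential falloff of Ref.~\cite{RSS}.

\subsection{Thermodynamic quantities}

Let $\Delta$ denote the value in the deconfined phase minus that in the confined phase, so that $\Delta\varepsilon>0$ is the latent heat. The free energies $f$ of the two phases agree along the line. For any parameter $X$ this gives the Clausius-Clapeyron relation
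\begin{equation}
\Delta\frac{\partial f}{\partial X}=\Delta\varepsilon\,\frac{\partial\ln T_0}{\partial X}.
\label{CC}
\end{equation}
Equations~\eqref{gtilde} and \eqref{Lambda} show that, to leading order, $\ln T_0$ depends on $m$ and $\mu_5$ through $(N_f/11N_c)(2\ln m+w)$. For the flavor-summed condensate $\langle\bar\psi\psi\rangle=\partial f/\partial m$ and the chiral density $\langle n_5\rangle=-\partial f/\partial\mu_5$ we obtain
\begin{align}
m\,\Delta\langle\bar\psi\psi\rangle&=\frac{N_f}{11N_c}\left[2-xw'(x)\right]\Delta\varepsilon,\label{jump1}\\
m\,\Delta\langle n_5\rangle&=-\frac{N_f}{11N_c}\,w'(x)\,\Delta\varepsilon.\label{jump2}
\end{align}
At $x=0$, Eq.~\eqref{jump1} is the familiar relation between a heavy-quark condensate and the trace anomaly~\cite{SVZ}.

The bracket in Eq.~\eqref{jump1} is always positive. To see this, note that $xw'(x)=2\tanh(z/2)\,dw/dz$. Moreover $dw/dz<(z\coth z)'<1$, where the last inequality is equivalent to $1-e^{-2z}<2z$. The negative condensate therefore jumps upward for every $\mu_5$, at the temperature where $\Phi$ jumps.

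Chiral symmetry is of course explicitly broken for heavy quarks. Nevertheless, the two observables used in Refs.~\cite{Lat2,Lat3} mark one transition, and it initially moves up with $\mu_5$, as it does in those simulations. The ratio of Eqs.~\eqref{jump2} and \eqref{jump1} contains no nonperturbative constant, which makes it a direct test for lattice calculations.

\section{Phase diagram of the PNJL model}
\label{sec4}

For three colors and zero quark chemical potential, where $\Phi=\Phi^\dagger$, Eq.~\eqref{shift} brings the PNJL potential~\cite{Ratti,Azeredo} to the form
\begin{equation}
\Omega=\mathcal U+\Omega_{\rm vac}-\frac{2N_fT}{\pi^2}\int_0^\infty\!dq\,(q^2+\mu_5^2)\ln F.
\label{PNJL}
\end{equation}
Here $F=1+3\Phi(y+y^2)+y^3$, $y=e^{-\sqrt{q^2+M^2}/T}$, and $M$ is the constituent mass. The vacuum part $\Omega_{\rm vac}(M,\mu_5)$ does not contain $\Phi$.

Suppose that $M$ is fixed and $\mathcal U$ is independent of $\mu_5$. The function $R(\Phi)=T\int_0^\infty dq\ln F$ is strictly increasing. Let $\Phi_1$ and $\Phi_2$ minimize $\Omega$ at $\mu_{5,1}^2<\mu_{5,2}^2$. Adding the two inequalities that express minimality gives
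\begin{equation}
(\mu_{5,2}^2-\mu_{5,1}^2)\left[R(\Phi_2)-R(\Phi_1)\right]\geq0.
\end{equation}
Thus $\Phi_2\geq\Phi_1$ at every temperature, and the temperature at which $\Phi$ jumps cannot rise. This holds for any such $\mathcal U$ and any regularization of $\Omega_{\rm vac}$. Since it contradicts Eq.~\eqref{curv}, a $\mu_5$-dependent potential is {\it required} by heavy-quark QCD.

The thermal term also indicates how heavy the quarks must be. Keeping it to first order in $y$ and using Eq.~\eqref{CC}, the deconfinement temperature obeys, at $\mu_5=0$,
\begin{equation}
\frac{d\ln T_d}{d\mu_5^2}=\frac{N_f}{33m^2}-\frac{6N_f}{\pi^2}\,mT\,K_1\!\left(\frac mT\right)\frac{\Delta\Phi}{\Delta\varepsilon}.
\end{equation}
For the representative values $\Delta\varepsilon\approx T^4$ and $\Delta\Phi\approx0.4$, the first term dominates when $m\gtrsim7T$.

We now insert Eq.~\eqref{U}, with $v=1$, into the polynomial potential of Refs.~\cite{Ratti,Azeredo}:
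\begin{align}
\frac{\mathcal U}{T^4}&=-\frac{\bar b_2}2\Phi^2-\frac{b_3}3\Phi^3+\frac{b_4}4\Phi^4,\nonumber\\
\bar b_2&=\sum_{n=0}^3a_n\left[\frac{T_0(\mu_5)}T\right]^n.
\label{b2}
\end{align}
The constants are $(a_0,\dots,a_3)=(6.75,-1.95,2.625,-7.44)$, $b_3=0.75$, $b_4=7.5$ and $T_0(0)=0.27$~GeV.

Equation~\eqref{b2} is even in $\mu_5$, as parity demands for any quark mass. The odd terms of Eq.~\eqref{fit} therefore cannot be part of the true potential. For example, $k_1$ produces a chiral density $k_1T^3\Phi^2/2$ at $\mu_5=0$. At second order, Eq.~\eqref{b2} predicts
\begin{equation}
k_2=-\frac{N_f}{33}\frac{T^2}{m^2}\,D,\qquad D=-\sum_nn\,a_n\left(\frac{T_0}T\right)^n.
\label{k2}
\end{equation}

For light quarks we identify $m$ with the vacuum constituent mass $M_0$, which is also the scale of the MSS. This is a modeling assumption, because $M_0/T$ is only about $1.4$, but it introduces no new parameter. Table~\ref{tab} compares the outcome with the fit. The sign and the nonmonotonic shape agree, and the size is within a factor of about two.

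\begin{table}[ht]
\caption{\label{tab}The shift $\delta b_2=\bar b_2(T,\mu_5)-\bar b_2(T,0)$ for $N_f=2$, $T=0.227$~GeV and $M_0=0.325$~GeV. The last row extrapolates the fit beyond the lattice data.}
\begin{tabular}{lcc}
\hline\hline
& Eq.~\eqref{b2} & Fit of Ref.~\cite{Azeredo}\\
\hline
Fitted constants & 0 & 3\\
$k_2$ & $-0.96$ & $-1.40$\\
Minimum of $\delta b_2$ & $-1.4$ & $-3.3$\\
$\mu_5$ at the minimum (GeV) & 0.50 & 0.62\\
$\mu_5$ of return to zero (GeV) & 0.88 & 0.92\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Chiral limit}

For vanishing current mass and $N_f=2$, the continuous chiral transition can be treated analytically with $M$ dynamical. We take the coupling $G=5.04$~GeV$^{-2}$ and cutoff $\Lambda=0.651$~GeV of Ref.~\cite{Azeredo}. The vacuum gap equation is
\begin{equation}
\Lambda\sqrt{\Lambda^2+M_0^2}-M_0^2\arsinh\frac\Lambda{M_0}=\frac{\pi^2}{6G},
\end{equation}
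and it gives $M_0=0.3102$~GeV. We also define
\begin{equation}
\ell=\arsinh\frac\Lambda{M_0}-\frac{\Lambda}{\sqrt{\Lambda^2+M_0^2}}=0.5841.
\end{equation}
The MSS vacuum term, Eq.~(2.24) of Ref.~\cite{Azeredo}, combines with $M^2/4G$ into
\begin{align}
\Omega_{\rm vac}=\frac3{4\pi^2}\Big\{&M^4\Big[\ell+\frac34-\ln\frac M{M_0}\Big]-(1+2\ell)M_0^2M^2\nonumber\\
&-4\mu_5^2M^2\Big[\ell-\ln\frac M{M_0}\Big]\Big\}.
\end{align}

Write $\Phi=(1+2\cos\theta)/3$, so that $F=(1+y)|1+e^{i\theta}y|^2$. The thermal term of Eq.~\eqref{PNJL} is $-4(R_2+\mu_5^2R)/\pi^2$, where $R_2=T\int_0^\infty dq\,q^2\ln F$. The standard small-mass expansion, with Matsubara frequencies shifted by $0$ and $\pm\theta T$, gives
\begin{align}
R={}&T^2\Big(\frac{\pi^2}4-\frac{\theta^2}2\Big)+\frac{3M^2}4\Big[\ln\frac M{4\pi T}-\frac12-\Psi\Big]\nonumber\\
&+O(M^4),\\
\Psi={}&\frac13\Big[\psi\Big(\frac12\Big)+\psi\Big(\frac12+\frac\theta{2\pi}\Big)+\psi\Big(\frac12-\frac\theta{2\pi}\Big)\Big],
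\end{align}
where $\psi$ is the digamma function. An integration by parts shows that $\partial R_2/\partial M^2=-R/2$, and
\begin{equation}
R_2\big|_{M=0}=T^4\left(\frac{7\pi^4}{120}-\frac{\pi^2\theta^2}6+\frac{\theta^4}{12}\right).
\end{equation}

The logarithms of $M$ cancel between the vacuum and thermal parts. The critical line is fixed by the vanishing of the $M^2$ coefficient and by $\partial\Omega/\partial\Phi=0$ at $M=0$:
\begin{align}
&T^2\Big(\frac12-\frac{\theta^2}{\pi^2}\Big)=\frac{3(1+2\ell)}{4\pi^2}M_0^2+\frac{3L}{\pi^2}\mu_5^2,\label{c1}\\
&-\bar b_2\Phi-b_3\Phi^2+b_4\Phi^3=J,\label{c2}
\end{align}
where
\begin{align}
L&=\ell-\frac12+\ln\frac{M_0}{4\pi T}-\Psi,\nonumber\\
J&=2c\left[\frac{\pi^2-\theta^2}3+\frac{\mu_5^2}{T^2}\right],\qquad c=\frac{3\theta}{\pi^2\sin\theta}.
\end{align}
At $\mu_5=0$ these equations are solved by $T_c=0.2298$~GeV and $\theta=1.404$. There $\Phi=0.444$, $c=0.433$, $L=0.164$ and $D=31.2$. The stiffness of the Polyakov loop is
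\begin{equation}
K=-\bar b_2-2b_3\Phi+3b_4\Phi^2-\frac{\partial J}{\partial\Phi}=8.41.
\end{equation}
After $\Phi$ is eliminated, the $M^4$ coefficient is $3(L+\frac12)/4\pi^2-c^2/2K=0.039$. It is positive, as a continuous transition requires.

To find the curvature, put $\delta\ln T=\kappa\epsilon$ with $\epsilon=\mu_5^2/T_c^2$. Equation~\eqref{curv} gives $\delta\ln T_0=\kappa_0\epsilon$, with $\kappa_0=2T_c^2/33M_0^2=0.0333$. Linearizing Eqs.~\eqref{c1} and \eqref{c2} yields
\begin{align}
(1-2\theta^2/\pi^2)\,\kappa\epsilon+c\,\delta\Phi&=3L\epsilon/\pi^2,\nonumber\\
K\,\delta\Phi&=\left[\Phi D(\kappa-\kappa_0)+2c\right]\epsilon.
\end{align}
Eliminating $\delta\Phi$, we obtain
\begin{align}
\kappa&=\frac{3L/\pi^2-2c^2/K+\kappa_0\,c\Phi D/K}{1-2\theta^2/\pi^2+c\Phi D/K}\nonumber\\
&=\frac{0.050-0.045+0.024}{1.315}\simeq0.022.
\label{kappa}
\end{align}
The three terms are chiral catalysis, the thermal push toward deconfinement, and the shift of $T_0$. The first two nearly cancel, so about four fifths of the rise comes from the derived potential. Since $\Phi$ couples linearly to $M^2$, it has a kink at $T_c$, and the kink moves up with the chiral transition.

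For comparison, Ref.~\cite{Lat3} reports $\beta_c=5.18+0.12(a\mu_5)^2$ on lattices with four time slices and $m_\pi\simeq418$~MeV. Two-loop scaling gives $d\ln T/d\beta\simeq1.28$, and $a\mu_5=\mu_5/4T$, so that $\kappa\simeq0.01$. Equation~\eqref{kappa} has the same sign and is about twice as large, with nothing adjusted.

\section{Conclusions}
\label{sec5}

We have derived the $\mu_5$ dependence of the Polyakov-loop potential from QCD with heavy quarks. The result, Eqs.~\eqref{main} and \eqref{U}, replaces a three-parameter fit by a closed function of $\mu_5/m$. It shows that such a dependence is necessary, and it traces the rise of the deconfinement temperature to the chromomagnetic response of the quark vacuum. It also predicts a maximum of the transition temperature and fixes the jumps of the condensate and of the chiral density.

These statements are controlled for $m\gg\Lambda_{\rm QCD}$. The application to light quarks rests on the identification $m\to M_0$, and there we have obtained only the curvature of the chiral line in the chiral limit. We have not computed the crossover temperatures at the physical current mass. Nor do we claim that the parameter-free model follows the lattice data at $\mu_5\gtrsim T$, where $w$ saturates while the thermal term keeps growing. Simulations with heavy quarks, extrapolated to the continuum, could test Eqs.~\eqref{main}, \eqref{jump1} and \eqref{jump2} directly.

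\end{document}
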